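\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lW}{\mathsf{W}}
\newcommand{\lS}{\mathsf{S}}

\begin{document}

\title{Buying Data Over Time with Fixed Costs:\\ Optimal Policies for Fractional and Whole Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent tracks a drifting Gaussian state by buying noisy samples from a budget that can be saved for later. Immorlica, Kash and Lucier solved this problem when samples are divisible and there is no fixed cost per purchase, and gave a $1/2$-approximation when there is one. We find an optimal policy with neither restriction. With divisible samples it is explicit, and spaces its purchases by at most two consecutive gap lengths. With whole samples we give a fully polynomial approximation scheme and an exactly optimal policy whose actions are computable in polynomial time, and we show that threshold rules are not optimal in general. Simple policies still do well with whole samples: time-sharing between two evenly spaced schedules is an $8/9$-approximation, and with $M$ purchases per period the worst-case ratio is $1-\Theta(1/M^2)$.
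\end{abstract}

\section{Introduction}

Data about a changing world loses its value, so anyone who relies on it must keep buying more. Consider a politician who follows public opinion through polls. Each poll has a setup fee and a price per respondent. Frequent small polls spend most of her money on fees, and rare large ones leave her with old information. In any period she may also decline to take a position, at a known cost. How should she schedule her polls?

Immorlica, Kash and Lucier~\cite{IKL} formalized this question. Their main theorem states that on-off policies, which alternate between saving and sampling at a constant rate, are asymptotically optimal. It assumes that there is no setup fee and that fractions of a sample can be bought. With a fee, they show that \emph{lazy} policies, which sample only once the estimate has become useless, earn half of the optimal value, and that this factor is tight for lazy policies. In this paper we remove both assumptions and lose nothing in value.

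\subsection{A Simple Example}
Let the state drift with variance $1$ per round, and let each sample have noise variance $9$. A sample costs $1$, the fee is $4$, the budget is $5$ per round, and declining to guess costs $6$. Buying one sample in every round gives an average squared error of $(\sqrt{37}-1)/2\approx 2.54$. A lazy policy must let the variance climb to $6$ before each purchase, so its average loss is at least $2.5$. Buying six samples in every second round makes the variance alternate between $1$ and $2$, for an average loss of $1.5$. Theorem~\ref{thm:frac} shows that no policy does better.

\subsection{Our Results}
All of our positive results hold for every value of the fixed cost.

With fractional samples, Theorem~\ref{thm:frac} gives the optimal policy explicitly. It is built from \emph{regular} patterns, which buy $k$ samples every $n$ rounds. Either one regular pattern alternates with saving, or two regular patterns with consecutive gaps share all of the time. Without a fixed cost the gap is $1$, which recovers the main theorem of~\cite{IKL}. The same method solves the continuous-time model (Theorem~\ref{thm:cont}), where the previous guarantee with fixed costs was $1/3$.

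With whole samples, Theorem~\ref{thm:whole} gives a fully polynomial approximation scheme, and from it a single efficiently computable policy whose long-run value is exactly optimal. This solution is an algorithm and not a formula. The natural candidate for a formula is a rule that buys more when the variance is higher, and Theorem~\ref{thm:mono} rules it out. In some instances every optimal policy keeps buying four samples at a low variance and three at a high one.

We then determine how much is lost by insisting on simple whole-sample policies (Theorem~\ref{thm:short}). Regular patterns guarantee $8/9$ of the optimum and cannot guarantee $0.922$. Patterns with $M$ purchases per period guarantee $1-22/M^2$, and the exponent $2$ is optimal. The main step is a structural fact: once spending is priced, there is a single variance level that all purchases of an optimal trajectory cross, apart from the first.

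\subsection{Related Work}
The closest work is~\cite{IKL}, and we know of no later improvement of its bounds. We use its observation that postponing samples lowers the variance at the time they are finally taken. Our Lemma~\ref{lem:runs} extends to longer gaps the accounting of samples in the proof of its main theorem.

The use of Kalman filters to plan repeated surveys goes back at least to Smith and Barzily~\cite{SB}. Davies~\cite{Dav} shows that a target-variance rule is optimal when cost is linear in precision. Barilla~\cite{Bar} obtains cyclic policies in a model of flexible information acquisition about a changing state. Antunes and Hespanha~\cite{AH} show that nearly even spacing is optimal for sampled state-feedback control. Dance and Silander~\cite{DS} prove that threshold rules are optimal for a discounted scalar Kalman problem with two observation actions, and ask about larger action sets. Theorem~\ref{thm:mono} shows that, in our average-value model, monotonicity fails when there are many batch sizes and a fixed cost.

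Zhao et al.~\cite{Zhao} use monotonicity and concavity of the Riccati map to show that periodic sensor schedules approach the optimal average error. Rates of periodic approximation for a fixed objective are studied in ergodic optimization~\cite{BQ,Jen}, from which we borrow the idea of closing up a nearly recurrent piece of an optimal orbit. Our rate is uniform over all instances. Pricing a budget and mixing two policies is standard for constrained decision processes~\cite{Alt}, as is the vanishing-discount argument of Appendix~\ref{app:priced}.

\section{Model}

We use the Gaussian model of~\cite{IKL}. A hidden state follows a random walk with $N(0,\rho)$ increments, and each sample equals the state plus independent $N(0,\sigma)$ noise. In each round the decision-maker buys samples, and then either guesses the state and pays the squared error, or passes and pays $c$. Dividing $c$ and all variances by $\rho$, we take $\rho=1$. If $s_t$ samples are bought in round $t$, the prior variance $p_t$ and the posterior variance $v_t$ obey the Kalman recursion~\cite[Lemma 1]{IKL}
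\[
v_0=0,\qquad p_t=v_{t-1}+1,\qquad v_t=S_{s_t}(p_t),\qquad\text{where } S_s(p)=\frac{p}{1+sp/\sigma}.
\]
With \emph{fractional samples} $s_t$ is any nonnegative real. With \emph{whole samples} it is a nonnegative integer. A nonzero purchase is a \emph{batch}.

Buying $s$ samples costs $C(s)=s+z\mathbf 1_{s>0}$. A policy is \emph{valid} if $\sum_{t\le T}C(s_t)\le BT$ for all $T$. Its \emph{value} is its gain over always passing,
\[
\Val(s)=\liminf_{T\to\infty}\frac1T\sum_{t\le T}(c-v_t)^+ ,
\]
and $\OPT$ is the supremum over valid policies. Throughout, $\sigma,c,B>0$ and $z\ge0$. Our upper bounds hold for every valid sequence $(s_t)$, so they also cover adaptive and randomized policies.

We will often use the following facts. The cost $C$ is subadditive. Each $S_s$ is increasing and concave, $S_s\circ S_{s'}=S_{s+s'}$, and
\begin{equation}\label{eq:basic}
S_s(p)\le\sigma/s,\qquad S_s'(p)=(S_s(p)/p)^2,\qquad S_s(p+n)\le S_s(p)+n\quad(n\ge0).
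\end{equation}

\section{Analyzing Variance Evolution}\label{sec:evol}

This section reduces the problem to a choice among periodic schedules. It applies to both kinds of samples. Proofs are in Appendix~\ref{app:evol}.

\subsection{Periodic Patterns}
A \emph{pattern} $\pi=((k_1,n_1),\dots,(k_M,n_M))$ buys $k_i>0$ samples, makes its next purchase $n_i\in\{1,2,\dots\}$ rounds later, and repeats cyclically. It has $M$ batches and length $N=\sum n_i$, and it is \emph{regular} if $M=1$. The map that advances the posterior variance by one period is increasing, concave, bounded, and positive at $0$. It therefore has a unique fixed point, which attracts every starting value. Let $\ell(\pi)$ be the average variance on the resulting periodic orbit, and let $b(\pi)=\sum(k_i+z)/N$ be the spending rate.

Let $x_i$ be the variance on this orbit just after batch $i$. The $i$th \emph{run} consists of the rounds with variances $x_i,x_i+1,\dots,x_i+n_i-1$. Repeated on its own, this run would need batches of size
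\[
\kappa_i=\frac{\sigma}{x_i}-\frac{\sigma}{x_i+n_i}.
\]
Charging each run this amount accounts exactly for all of the samples.

\begin{lemma}\label{lem:runs}
The function $\varphi(k,n)=n\sqrt{\sigma n/k+n^2/4}$ is convex on $(0,\infty)^2$. For every pattern,
\[
\sum_i\kappa_i=\sum_i k_i\qquad\text{and}\qquad N\left(\ell(\pi)+\tfrac12\right)=\sum_i\varphi(\kappa_i,n_i).
\]
In particular, the regular pattern $(k,n)$ has $\ell=\sqrt{\sigma n/k+n^2/4}-\frac12$.
\end{lemma}

\subsection{Mixtures}
A \emph{mixture} gives time shares $\theta_i\ge0$ with $\sum\theta_i\le1$ to finitely many patterns $\pi_i$, and is idle for the remaining time. It is \emph{feasible} if $\sum\theta_ib(\pi_i)\le B$, and its \emph{value} is $\sum\theta_i(c-\ell(\pi_i))$. Its \emph{block schedule} divides time into blocks of lengths $1,2,3,\dots$. In block $j$ it runs $\lfloor\theta_i(j-1)/N_i\rfloor$ periods of each $\pi_i$ in turn, where $N_i$ is the length of $\pi_i$, and then idles.

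\begin{lemma}\label{lem:reduce}
$\OPT$ is the supremum of the values of feasible mixtures. In the first $T$ rounds, every valid policy earns at most $T\cdot\OPT+O(1)$. The block schedule of a feasible mixture of value $V$ is valid and earns at least $TV-O(\sqrt T)$.
\end{lemma}

\subsection{Pricing the Budget}
Only the pair $(b,\ell)$ of a pattern matters in a mixture. For a nonempty set $\F\subseteq(0,\infty)^2$ of such pairs, let $V_\F$ be the supremum value of a feasible mixture from $\F$. For a price $\lambda>0$, let $g_\F(\lambda)=\inf_{\F}(\ell+\lambda b)$. We write $g(\lambda)$ when $\F$ comes from all patterns.

\begin{lemma}\label{lem:dual}
We have $V_\F=\inf_{\lambda>0}\{\lambda B+(c-g_\F(\lambda))^+\}$. Any feasible mixture can be replaced, without loss of value, by one that uses at most two of its options, counting idling as an option.
\end{lemma}

\section{Solving for the Optimal Policy}\label{sec:opt}

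Proofs of the theorems in this section are in Appendix~\ref{app:opt}.

\subsection{Fractional Samples}
We first identify the gap that would be best if gaps could be real numbers. For $z>0$, let $k^*$ be the least $k>0$ that satisfies both
\begin{equation}\label{eq:kstar}
k^2(k+z)\ge2\sigma zB\qquad\text{and}\qquad \gamma(k):=\frac{\sigma\sqrt z\,(3k+2z)}{k^2\sqrt{2k+z}}\le c+\frac12 .
\end{equation}
It exists because $\gamma$ decreases from $\infty$ to $0$. Set $\nu=2\sigma z/(k^*)^2$. For $z=0$, set $\nu=0$.

\begin{theorem}\label{thm:frac}
Let $G=\{\lfloor\nu\rfloor,\lfloor\nu\rfloor+1\}\setminus\{0\}$. With fractional samples and any $z\ge0$,
\[
\OPT=\max\ \sum_{n\in G}\theta_n\left(c+\frac12-\sqrt{\frac{\sigma n}{k_n}+\frac{n^2}{4}}\right),
\]
where the maximum is over $\theta_n\ge0$ and $k_n>0$ with $\sum\theta_n\le1$ and $\sum\theta_n(k_n+z)/n\le B$. Some maximizer either uses a single gap or has $\sum\theta_n=1$. Its block schedule is an optimal policy. If $\nu$ is a positive integer, the single pattern $(k^*,\nu)$ suffices.
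\end{theorem}

By Lemma~\ref{lem:runs}, every pattern is equivalent to a mixture of regular ones. Convexity of $\varphi$ then pulls their gaps together. In the example of the introduction, $k^*=6$ and $\nu=2$.

\subsection{Whole Samples}
With whole samples this argument no longer gives a policy, because the numbers $\kappa_i$ need not be integers. The order of the runs now matters. The problem can nevertheless be solved efficiently.

\begin{theorem}\label{thm:whole}
Consider whole samples and rational $\sigma,c,B,z$.
\begin{enumerate}
\item[(a)] Given $\epsilon\in(0,1)$, one can compute a feasible mixture of at most two patterns with value at least $(1-\epsilon)\OPT$, in time polynomial in $1/\epsilon$ and the input length.
\item[(b)] There is a valid policy with $\Val(s)=\OPT$ for which $s_t$ can be computed in time polynomial in $\log t$ and the input length.
\end{enumerate}
\end{theorem}

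The algorithm rounds variances to a grid. The obstacle is that small batches barely contract the variance, so rounding errors can accumulate. We postpone samples until each batch contracts it by a definite factor. A grid of $O(1/\epsilon^2)$ points then suffices for every instance.

One might expect a simpler answer, such as ``when the variance exceeds one threshold, sample until it falls below another.'' Call a rule $s_t=f(p_t)$ \emph{monotone} if $f$ is nondecreasing. Threshold rules, constant-rate sampling and idling are all monotone.

\begin{theorem}\label{thm:mono}
There is a whole-sample instance in which every optimal policy repeats the purchases $3,4,0$, with $o(T)$ interruptions in the first $T$ rounds. Within this cycle, three samples are bought at prior variance at least $2$, and four at prior variance below $5/3$. Hence no policy that follows monotone rules, and changes its rule $o(T)$ times, is optimal.
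\end{theorem}

\section{Approximate Optimality of Short Patterns}\label{sec:short}

We continue with whole samples, and ask how complicated a good policy has to be. Write $V_M$ and $g_M$ for $V_\F$ and $g_\F$ when $\F$ comes from the patterns with at most $M$ batches. By Lemma~\ref{lem:dual}, mixtures of two such patterns approach $V_M$. Let $\alpha_M$ be the infimum of $V_M/\OPT$ over all instances.

We need two facts about the problem of minimizing the average of $v_t+\lambda C(s_t)$. Appendix~\ref{app:priced} solves the Bellman equation of this problem and proves both. A \emph{$\lambda$-optimal trajectory} is one that always takes a minimizing action in that equation.

\begin{lemma}\label{lem:level}
For every $\lambda$-optimal trajectory there is a level $h$ such that $v_t\le h\le p_t$ at every batch after the first.
\end{lemma}

The second fact turns a small additive error in the variance into a small relative error in value. It is also used for Theorem~\ref{thm:whole}.

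\begin{lemma}\label{lem:stable}
Let $0<\eta<1/8$. If $g_\F(\lambda)\le g(\lambda)+\eta c$ whenever $g(\lambda)<c$, then $V_\F\ge(1-8\eta)\OPT$.
\end{lemma}

\begin{theorem}\label{thm:short}
There is an absolute constant $a_0>0$ such that, for all $M\ge1$,
\[
\max\left\{\frac89,\ 1-\frac{22}{M^2}\right\}\ \le\ \alpha_M\ \le\ 1-\frac{a_0}{M^2}.
\]
Moreover, $\alpha_1<0.922$.
\end{theorem}

The proof is in Appendix~\ref{app:short}. For the factor $8/9$ we relax batch size and gap to real numbers, and show that only one of them needs to be rounded. For the quadratic rate we look at $M+1$ consecutive crossings of the level $h$. Two of them agree to within $O(1/M)$ both in variance and in the marginal loss caused by variance. We repeat the stretch between them, and the error is governed by the product of these two differences.

\section{Extensions and Future Directions}\label{sec:ext}

In the continuous-time model of~\cite{IKL}, the variance starts at some $v(0)>0$. It obeys $v'=1-sv^2/\sigma$ under sampling at rate $s$, and an atom of $k$ samples sends $v$ to $S_k(v)$. The fixed cost accrues at rate $z$ while sampling and during pauses of length at most $1$. Resuming after a longer pause costs $z$. Value is the long-run average of $(c-v)^+$. Consider two kinds of options, with pairs $(b,\ell)$ given by
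\[
\left(z+\frac{\sigma}{x^2},\ x\right)\qquad\text{and}\qquad\left(\frac zn+\frac{\sigma}{x(x+n)},\ x+\frac n2\right),\qquad x,n>0 .
\]
The first holds the variance at $x$. The second resets it to $x$ every $n$ time units.

\begin{theorem}\label{thm:cont}
In continuous time with $z>0$, the optimal value is attained by time-sharing between at most two of these options, counting idling as an option.
\end{theorem}

The proof is in Appendix~\ref{app:cont}. Two questions about whole samples remain open. We have located $\alpha_1$ only between $8/9$ and $0.922$. We also do not know whether the running time in Theorem~\ref{thm:whole}(a) can be made polynomial in $\log(1/\epsilon)$.

\appendix

\section{Appendix: Proofs from Section~\ref{sec:evol}}\label{app:evol}

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
The function $\varphi$ is the Euclidean norm of $(\sqrt\sigma\,n^{3/2}k^{-1/2},\,n^2/2)$. Both entries are nonnegative and convex, the first being a multiple of the perspective of $n^{3/2}$. So $\varphi$ is convex.

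With cyclic indices, $k_i=\sigma/x_i-\sigma/(x_{i-1}+n_{i-1})$. Summing gives $\sum k_i=\sum\kappa_i$. Also $x_i(x_i+n_i)=\sigma n_i/\kappa_i$, so $\varphi(\kappa_i,n_i)=n_i(x_i+n_i/2)$. This is the sum of $v+\frac12$ over run $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
\emph{Upper bound.} Fix a valid policy and $T$. Keep the $N$ rounds $t\le T$ with $v_t<c$; we may assume $N\ge1$. Delete the others, moving their samples to the next kept round if there is one. This removes some steps $v\mapsto v+1$ and merges some batches, so it raises neither the remaining variances nor the cost. Add $\lceil\sigma\rceil$ samples to the first kept round. By~\eqref{eq:basic}, these take any prior variance to at most $1=p_1$.

Repeating the resulting sequence gives a pattern $\pi_T$ whose periodic variances are at most those of the kept rounds. With $K_0=\sigma+1+z$,
\begin{equation}\label{eq:piT}
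\sum_{t\le T}(c-v_t)^+\le N(c-\ell(\pi_T)),\qquad Nb(\pi_T)\le BT+K_0 .
\end{equation}
It is feasible to give $\pi_T$ the share $N/(T+K_0/B)$. So the policy earns at most $T+K_0/B$ times the supremum value of a feasible mixture.

\emph{Block schedule.} Block $j$ spends at most $B(j-1)$, which is the income of block $j-1$. So the schedule is valid.

Suppose a pattern with first batch $k$ is started from an arbitrary variance. Let $u_1,u_2,\dots$ be its periodic variances, all at most $D$. We claim that its $t$th actual variance is at most $(1+e_t)u_t$, where $e_t=(\sigma/k)(D/(D+1))^{t-1}$. For $t=1$, the actual variance is at most $\sigma/k$, and $u_1\ge S_k(1)=(\sigma/k)/(1+\sigma/k)$. The inductive step follows from $(1+e_t)u_t+1\le(1+e_{t+1})(u_t+1)$ and from $S_s(rp)\le rS_s(p)$ for $r\ge1$.

The total excess variance is therefore at most $D(D+1)\sigma/k$. Rounding down the number of periods loses at most $cN_i$. With $D_i$ and $k_i$ the values of $D$ and $k$ for $\pi_i$, block $j$ earns at least
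\begin{equation}\label{eq:block}
(j-1)V-\sum_i\bigl(cN_i+D_i(D_i+1)\sigma/k_i\bigr).
\end{equation}
The first $T$ rounds meet $O(\sqrt T)$ blocks, each of length $O(\sqrt T)$. All of the claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
A feasible mixture has value at most $\lambda B+\sum\theta_i(c-\ell_i-\lambda b_i)\le\lambda B+(c-g_\F(\lambda))^+$. Conversely, let $F(\beta)$ be the supremum value at budget $\beta\ge0$. It is concave, bounded and nondecreasing, so it has a supergradient $\lambda\ge0$ at $B$. Then $0=F(0)\le F(B)-\lambda B$, and $c-\ell\le F(b)\le F(B)+\lambda(b-B)$ for all $(b,\ell)\in\F$. Hence $\lambda B+(c-g_\F(\lambda))^+\le F(B)$. If this $\lambda$ is $0$, approach it from above.

For the last claim, the (spending, value) pairs obtainable from finitely many options form a convex polygon. Among its points with spending at most $B$, a highest one lies on an edge.
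\end{proof}

\section{Appendix: The Priced Problem}\label{app:priced}

In this appendix samples are whole, $\lambda>0$ is fixed, and $g=g(\lambda)$.

\paragraph{The Bellman equation.}
There is a bounded, concave, nondecreasing function $U$ on $(0,\infty)$ with
\begin{equation}\label{eq:bellman}
U(p)+g=\min_{s\in\{0,1,\dots\}}\bigl\{\lambda C(s)+S_s(p)+U(S_s(p)+1)\bigr\}.
\end{equation}
To see this, let $U_\beta(p)$ be the infimum of $\sum\beta^{t-1}(v_t+\lambda C(s_t))$ from $p_1=p\ge0$, where $0<\beta<1$. As an infimum of concave nondecreasing functions, it is concave and nondecreasing. Buying one sample per round shows that $(1-\beta)U_\beta\le\sigma+\lambda(1+z)$. From any $p$ we can imitate a policy for $p=0$, by buying one sample in round $1$ and $\lceil\sigma\rceil$ extra samples in round $2$. Thus
\[
0\le U_\beta(p)-U_\beta(0)\le\sigma+\lambda(\sigma+2+2z).
\]
Along some sequence $\beta\uparrow1$, the functions $U_\beta-U_\beta(0)$ therefore converge locally uniformly on $(0,\infty)$ to some $U$, and $(1-\beta)U_\beta(0)$ converges to some $\tilde g$. The same bound confines the minimizing $s$ in the discounted Bellman equation to a fixed finite set. So~\eqref{eq:bellman} holds with $\tilde g$ in place of $g$.

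Summing around a pattern gives $g\ge\tilde g$. A trajectory from $p_1=1$ that always takes a minimizing action satisfies
\begin{equation}\label{eq:traj}
\sum_{t\le T}(v_t+\lambda C(s_t))=\tilde gT+O(1).
\end{equation}
Adding $\lceil\sigma\rceil$ samples to round $1$ turns its first $T$ rounds into a pattern with no larger variances. Hence $g=\tilde g$.

From now on, fix such a $\lambda$-optimal trajectory. Taking $s=0$ in~\eqref{eq:bellman}, and using subadditivity of $C$, we get
\begin{equation}\label{eq:steps}
U(v)\le v-g+U(v+1),\qquad U(p)\le\lambda C(k)+U(S_k(p)).
\end{equation}
Both are equalities at $(v,p,k)=(v_t,p_t,s_t)$, because their sum is. Since $U$ is nondecreasing, $v_t\le g$ for all $t$. In particular there are infinitely many batches.

\paragraph{Marginal losses.}
Write the first $T$ rounds as a word in which round $t$ is $\lS^{s_t}\lW$. The letter $\lS$ applies $S_1$. The letter $\lW$ pays the current variance and then adds $1$ to it. Batches are the maximal strings of $\lS$'s. A batch is \emph{inner} if it is neither the first nor the last in the word.

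Attach a number $m\ge0$ to each position, working backward. At the end of the word take any supergradient of $U$ at the final variance. Across a $\lW$, add $1$. Across an $\lS$, multiply by the derivative of $S_1$ at that step. These numbers have two properties.
\begin{enumerate}
\item[(i)] At each position that is not strictly inside a batch, $m$ is a supergradient of $U$ at the current variance. This follows by backward induction, because the right sides of~\eqref{eq:steps} are concave upper bounds on $U$ that are tight along the trajectory.
\item[(ii)] Let $J(y)$ be the variance paid by the remaining letters when started from $y$, plus $U$ of the final variance. Then $J$ is concave, and by the chain rule $m$ is a supergradient of $J$ at the current variance.
\end{enumerate}

\paragraph{An exchange inequality.}
Start from variance $y$ and put $a=k/\sigma$. The string $\lS^k\lW^n$ ends at $y_1=S_k(y)+n$. The string $\lW^n\lS^k$ ends at $y_2=S_k(y+n)$, and pays $n(y-S_k(y))$ more. Direct calculation gives
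\begin{equation}\label{eq:swap}
y_1-y_2=\frac{na(y+y_2)}{1+ay}>0,\qquad n(y-S_k(y))=\frac{y^2}{y+y_2}\,(y_1-y_2).
\end{equation}
Suppose that one of these strings occurs in our word, and that replacing it by the other creates no additional batch. By~\eqref{eq:bellman}, the replacement cannot lower the total variance paid plus the final value of $U$. By (ii) and~\eqref{eq:swap}, the number $m'$ at the end of the string satisfies
\begin{equation}\label{eq:exch}
m'\le\frac{y^2}{y+y_2}\ \text{ if the string is }\lS^k\lW^n,\qquad
m'\ge\frac{y^2}{y+y_2}\ \text{ if it is }\lW^n\lS^k .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Consider an inner batch of $k$ samples that takes the variance from $p$ to $x$. Let $m_p$ and $m_x$ be the numbers at its start and end. We show that
\begin{equation}\label{eq:half}
m_x>x/2\qquad\text{and}\qquad m_p<p/2 .
\end{equation}
Each exchange below either shifts a whole batch by one round, or moves one sample to a neighboring batch. So none creates an additional batch.

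\emph{First inequality, when $S_1(x+1)\ge x$.} The batch is followed by $\lW^n\lS$ for some $n\ge1$. Apply~\eqref{eq:exch} with $y=x$ and $y_2=S_1(x+n)\ge x$:
\[
m_x\ge n+\frac{y_2^2}{(x+n)^2}\cdot\frac{x^2}{x+y_2}\ge n+\frac{x^2}{(x+n)^2}\cdot\frac x2\ge n+\left(1-\frac{2n}{x+n}\right)\frac x2>\frac x2 .
\]

\emph{First inequality, when $S_1(x+1)<x$.} Use the string $\lW\lS^k$ that ends with our batch, so that $y=p-1$ and $y_2=x$. Since $S_k(y+1)=x>S_k(x+1)$, we have $y>x$. Hence $m_x\ge y^2/(y+x)>x/2$.

\emph{Second inequality, when $p^2\ge\sigma$.} Use the string $\lS^k\lW$ that starts with our batch. Here $a=k/\sigma\ge1/p^2$, and
\[
m_p\le\frac1{(1+ap)^2}\left(1+\frac{p^2}{p+S_k(p+1)}\right)=\frac{(p+1)^2}{(1+ap)\bigl(2p+1+ap(p+1)\bigr)} .
\]
The first factor of the denominator is at least $(p+1)/p$, and the second exceeds $2(p+1)$. So $m_p<p/2$.

\emph{Second inequality, when $p^2<\sigma$.} The batch is preceded by $\lS\lW^n$ for some $n\ge1$. Put $a=1/\sigma$, $w=p-n>0$ and $d=1-aw$. This string starts at $y=w/d$ and ends at $y_1=p$, and $1+ay=1/d$. The first identity in~\eqref{eq:swap} gives $y+y_2=(y+p)/(1+nad)$, so
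\[
m_p\le\frac{w^2(1/d+na)}{w+pd}.
\]
Let $\tau=n/p\in(0,1)$. Since $a<1/p^2\le n/p^2$, we have $na<\tau^2$ and $d>1-\tau+\tau^2$. Also $(1-\tau)/(1-\tau+\tau^2)\le1-\tau^2$. Therefore
\[
\frac{m_p}{p}<\frac{(1-\tau)^2\left(\frac1{1-\tau+\tau^2}+\tau^2\right)}{2-2\tau+\tau^2}\le\frac{1-\tau}{2-2\tau+\tau^2}<\frac12 .
\]

This proves~\eqref{eq:half}. Now suppose that one inner batch ends at $x$ and another starts at $p<x$. By (i) and concavity of $U$ we have $m_x\le m_p$, which contradicts~\eqref{eq:half}. Since $T$ is arbitrary, we may take $h$ to be the supremum of $v_t$ over all batches after the first.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
We first show that spending accounts for at least an eighth of $g$. Let $K=\sum_{t\le T}C(s_t)$ on a $\lambda$-optimal trajectory. Consider a run $x,\dots,x+n-1$ that follows an inner batch. Its variances sum to $nx+n(n-1)/2$. Its last variance is at most $g$, so $n(n-1)/2$ is at most the sum of $g-v_t$ over the run.

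By~\eqref{eq:steps}, adding one sample to the batch does not help. Since $x\le\sigma$, this gives
\[
\lambda\ge U(x)-U(S_1(x))\ge\frac{m_xx^2}{\sigma+x}\ge\frac{m_xx^2}{2\sigma}.
\]
By the definition of $m_x$ and~\eqref{eq:half}, $m_x\ge\max\{n,x/2\}\ge(x+n)/3$. Hence $nx\le6\lambda\kappa$, where $\kappa=\sigma n/(x(x+n))$.

As in Lemma~\ref{lem:runs}, the $\kappa$'s sum to the number of samples, up to $O(1)$. Runs have bounded length. Summing over runs and using~\eqref{eq:traj},
\[
\sum_{t\le T}v_t\le6\lambda K+\sum_{t\le T}(g-v_t)+O(1)=7\lambda K+O(1).
\]
So $\lambda K\ge gT/8-O(1)$. Turn the first $T$ rounds into a pattern as before, and evaluate it at the price $\lambda'=(1-8\eta)\lambda$. Letting $T\to\infty$ gives $g(\lambda')\le(1-\eta)g(\lambda)$.

By the hypothesis of the lemma,
\[
(c-g_\F(\lambda'))^+\ge\bigl((1-\eta)c-g(\lambda')\bigr)^+\ge(1-\eta)(c-g(\lambda))^+ .
\]
Add $\lambda'B$, take the infimum over $\lambda$, and apply Lemmas~\ref{lem:reduce} and~\ref{lem:dual}.
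\end{proof}

\section{Appendix: Proofs from Section~\ref{sec:opt}}\label{app:opt}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Write $\bar c=c+\frac12$, and take a feasible mixture that is not entirely idle. By Lemma~\ref{lem:runs} we may treat each run as a regular pattern $(\kappa_j,n_j)$, used $f_j$ times per round. Put
\[
f=\sum f_j,\qquad r=\sum f_j\kappa_j,\qquad\theta=\sum f_jn_j .
\]
Feasibility means $\theta\le1$ and $r+zf\le B$. By Jensen's inequality, the value satisfies
\[
\bar c\,\theta-\sum f_j\varphi(\kappa_j,n_j)\le\Phi(f,r,\theta):=\bar c\,\theta-f\varphi(r/f,\theta/f).
\]
The function $\Phi$ is concave. Whenever $\theta/f$ is an integer, the single pattern $(r/f,\theta/f)$ with share $\theta$ attains it. If $z=0$, raising $f$ to $\theta$ keeps feasibility and does not lower $\Phi$, so gap $1$ suffices. Assume now that $z>0$.

\emph{Maximizing $\Phi$.} At the point $(k,n)=(k^*,\nu)$, put $u=\varphi/n$ and
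\[
\lambda=-\partial_k\varphi=\frac{\sigma n^2}{2k^2u},\qquad\gamma=\partial_n\varphi=\frac{3\sigma n/k+n^2}{2u}.
\]
Substituting $n=2\sigma z/k^2$ shows that $\gamma=\gamma(k^*)$. The convex function $\varphi(k,n)+\lambda(k+z)-\gamma n$ is stationary at $(k^*,\nu)$. Its value there is $\frac{n^2}{2u}(\sigma z/k^2-n/2)=0$, so it is nonnegative everywhere. Since $\gamma\le\bar c$, every feasible triple satisfies
\[
\Phi\le(\bar c-\gamma)\theta+\lambda(r+zf)\le\bar c-\gamma+\lambda B .
\]
Let $f^*=B/(k^*+z)$, $r^*=k^*f^*$ and $\theta^*=\nu f^*$. The first condition in~\eqref{eq:kstar} says that $\theta^*\le1$. One of the two conditions is tight, so $\theta^*=1$ or $\gamma=\bar c$. Hence $(f^*,r^*,\theta^*)$ attains the bound. This proves the claim about integer $\nu$.

\emph{Integer gaps.} Let $n_0=\lfloor\nu\rfloor$. Suppose first that our mixture has $\theta/f\notin(n_0,n_0+1)$. The segment from $(f,r,\theta)$ to $(f^*,r^*,\theta^*)$ then contains a feasible triple whose ratio $\theta/f$ lies in $G$. By concavity $\Phi$ is no smaller there, and a single regular pattern attains it.

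Suppose instead that $n_0<\theta/f<n_0+1$. Replace the points $(\kappa_j,n_j)$ with $n_j\le n_0$ by their $f_j$-weighted mean, and do the same for the remaining points. The segment joining the two means meets the lines $n=n_0$ and $n=n_0+1$. The overall mean lies between these two intersection points. Move all of the weight to them, keeping the overall mean fixed. Both operations preserve $(f,r,\theta)$, and by convexity neither raises $\sum f_j\varphi$.

\emph{Attainment.} By Lemma~\ref{lem:reduce}, $\OPT$ is thus the supremum of the stated program. In a maximizing sequence, discard terms of negative value, and pass to a subsequence on which the shares converge. A term whose share tends to $0$ contributes nothing in the limit. In any other term, $k_n$ is bounded above by the budget, and bounded away from $0$ because the term is nonnegative. So the supremum is attained. Lemmas~\ref{lem:dual} and~\ref{lem:reduce} give the remaining claims.
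\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
\emph{The algorithm.} Let $\delta=1/\lceil40/\epsilon\rceil$. Build a directed multigraph whose vertices are the multiples of $\delta^2c$ in $(0,2c]$. For vertices $y,y'$ and each $n\le2c+1$ of the form $\lceil(1+\delta)^j\rceil$ with $j\ge0$, add an edge from $y$ to $y'$. It has \emph{length} $n$, \emph{loss} $ny+n(n-1)/2$, and \emph{cost} $k+z$, where $k$ is the least positive integer with $S_k(y+n)\le y'$. The graph has polynomial size.

Let $\F$ be the set of pairs (cost per unit length, loss per unit length) of its simple cycles. By flow decomposition, $V_\F$ is the value of a linear program. The program maximizes $c\cdot\text{length}-\text{loss}$ over nonnegative circulations of total length at most $1$ and total cost at most $B$. Solve it, decompose the solution into cycles, and keep at most two of them as in Lemma~\ref{lem:dual}.

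Each cycle defines a whole-sample pattern with the same length and cost. By monotonicity, its periodic post-batch variances are at most the vertex labels. We therefore obtain a feasible mixture of value at least $V_\F$. By Lemma~\ref{lem:stable} with $\eta=5\delta$, part (a) follows once we show that $g_\F(\lambda)\le g+5\delta c$ whenever $g=g(\lambda)<c$.

\emph{Postponing samples.} Take a $\lambda$-optimal trajectory, and recall that its variances satisfy $v_t\le g<c$. Define a second trajectory, the \emph{follower}, from the same start. It buys nothing in round $t$ unless its own prior variance exceeds $v_t+\delta c$. In that case it buys enough to match the first trajectory's total number of samples so far.

By the last inequality in~\eqref{eq:basic} and induction over the follower's batches, such a purchase brings its variance to at most $v_t$. So its variance is always at most $v_t+\delta c$, and its gaps $n_i$ are at most $2c+1$. By subadditivity it spends no more than the first trajectory. Its $i$th batch, of size $k_i$, takes some prior $p$ to a posterior $x_i\le c$ with $p>x_i+\delta c$. Thus $S_{k_i}'(p)=(x_i/p)^2\le1/(1+\delta)$.

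\emph{Rounding.} Let $y_1$ be $x_1$ rounded up to a multiple of $\delta^2c$. Let $y_{i+1}$ be $S_{k_{i+1}}(y_i+n_i)$ rounded up in the same way. By concavity,
\[
0\le y_{i+1}-x_{i+1}\le\frac{y_i-x_i}{1+\delta}+\delta^2c .
\]
Hence $y_i-x_i\le\delta(1+\delta)c\le2\delta c$, and each $y_i$ is a vertex. There is an edge from $y_i$ to $y_{i+1}$ whose length lies in $[n_i/(1+\delta),n_i]$, and its cost is at most $k_{i+1}+z$.

Over $T$ rounds, these edges form a walk of length at least $T/(1+\delta)-O(1)$. By~\eqref{eq:traj}, its loss plus $\lambda$ times its cost is at most $(g+3\delta c)T+O(1)$. Decompose the walk into simple cycles and one simple path, and let $T\to\infty$. This gives $g_\F(\lambda)\le(1+\delta)(g+3\delta c)\le g+5\delta c$, proving (a).

\emph{An exactly optimal policy.} Use the block schedule, but in block $j$ use the mixture computed for $\epsilon_j=1/(2+\lfloor\log_2j\rfloor)$. Block $j$ still spends at most $B(j-1)$, so the policy is valid. The patterns in block $j$ have length $O((c+1)/\epsilon_j^2)$, periodic variances at most $4c$, and batches of size at least $1$. By~\eqref{eq:block}, the block earns at least $(j-1)(1-\epsilon_j)\OPT-O(1/\epsilon_j^2)$. Hence $\Val(s)=\OPT$. To compute $s_t$, find the block that contains $t$, run the algorithm once, and reduce the position of $t$ modulo the length of the current pattern.
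\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
\emph{The instance.} For $\mu>0$ and $n\in\{1,2\}$, let $\xi_n$ minimize $x+\mu/(x(x+n))$ over $x>0$. It solves $H_n(\xi_n)=\mu$, where $H_n(x)=x^2(x+n)^2/(2x+n)$. This function increases in both $x$ and $n$, so $\xi_2<\xi_1$. Put
\[
R(\mu)=\frac{1/\xi_2-1/(\xi_1+1)}{1/\xi_1-1/(\xi_2+2)} .
\]
As $\mu\to0$ we have $\xi_n\sim\sqrt{\mu/n}$, so $R\to\sqrt2>4/3$. At $\mu=9/32$ we have $\xi_1=1/2$, and $\xi_2>4/11$ because $H_2(4/11)<0.271$. This gives $R<325/246<4/3$. By continuity we can fix $\mu$ with $R(\mu)=4/3$ and $\xi_1<1/2$. Define $\sigma$ by
\begin{equation}\label{eq:34}
\frac\sigma{\xi_1}-\frac\sigma{\xi_2+2}=3,\qquad\text{so that}\qquad\frac\sigma{\xi_2}-\frac\sigma{\xi_1+1}=4 .
\end{equation}
Then $\sigma<2$. The number $\Delta=\sigma/(\xi_1+1)-\sigma/(\xi_2+2)$ satisfies $0<\Delta<\sigma/((\xi_1+1)(\xi_1+2))<1$.

Let $\lambda=\mu/\sigma$ and
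\[
E(x,n)=x+\frac{n-1}2+\frac{\mu}{x(x+n)}+\frac{\lambda z}{n}.
\]
With $u=x+n/2$, the first three terms equal $u-\frac12+\mu/(u^2-n^2/4)$. So their minimum over $x$ is strictly larger for $n=2$ than for $n=1$. We can therefore choose $z>0$ with $E(\xi_1,1)=E(\xi_2,2)$. Call this common value $E_0$, and set $c=E_0+1$ and $B=(7+2z)/3$.

The function $E$ is strictly convex on $(0,\infty)^2$. So over integers $n\ge1$ its only minimizers are $(\xi_1,1)$ and $(\xi_2,2)$, and $E-E_0$ is bounded away from $0$ outside any neighborhood of these two points.

\emph{The optimal value.} By Lemma~\ref{lem:runs}, every pattern satisfies $N(\ell+\lambda b)=\sum n_iE(x_i,n_i)$. By~\eqref{eq:34}, the pattern $((3,1),(4,2))$ has post-batch variances $\xi_1,\xi_2$. It spends at rate $B$, so its value is $1+\lambda B$. For any valid policy, applying~\eqref{eq:piT} to the runs of $\pi_T$ gives
\[
\sum_{t\le T}(c-v_t)^+\le(1+\lambda B)T+O(1)-(T-N)-\sum_in_i\bigl(E(x_i,n_i)-E_0\bigr).
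\]
So $\OPT=1+\lambda B$, and for an optimal policy both subtracted terms are $o(T)$.

\emph{The optimal policies.} Fix a small $\delta>0$, and call a run \emph{good} if $n_i\in\{1,2\}$ and $|x_i-\xi_{n_i}|<\delta$. For an optimal policy, all but $o(T)$ rounds of $\pi_T$ lie in good runs. The batch between consecutive good runs with gaps $n,n'$ has size $\sigma/\xi_{n'}-\sigma/(\xi_n+n)+O(\delta)$. For $(n,n')=(2,1),(1,2),(1,1),(2,2)$, the main term is $3$, $4$, $3-\Delta$, $4+\Delta$ respectively. Batch sizes are integers, so for small $\delta$ the last two cases are impossible, and in the first two the sizes are exactly $3$ and $4$.

Thus $\pi_T$ repeats $3,4,0$ with $o(T)$ interruptions. So does the policy, since only $o(T)$ of its rounds were deleted or changed. In any string of purchases $0,3,4$, the prior variance is at least $2$ before the $3$, and at most $\sigma/3+1<5/3$ before the $4$. No single monotone rule makes both purchases.
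\end{proof}

\section{Appendix: Proof of Theorem~\ref{thm:short}}\label{app:short}

\paragraph{The factor $8/9$.}
By Lemma~\ref{lem:dual}, it suffices to show that $g_1(8\lambda/9)\le g(\lambda)$ for all $\lambda$. Take any $\gamma>g(\lambda)$ and a pattern with $\ell+\lambda b<\gamma$. The set
\[
Q=\left\{(k,n)\in(0,\infty)^2:\ \varphi(k,n)+\lambda(k+z)<(\gamma+\tfrac12)n\right\}
\]
is convex. By Lemma~\ref{lem:runs}, it contains some run $(\kappa_i,n_i)$. By Jensen's inequality, it also contains the mean of all the runs. Both coordinates of that mean are at least $1$, because $\sum\kappa_i=\sum k_i$. If $\kappa_i<1$, the segment between these two points meets the line $k=1$ at some $n\ge1$. So in all cases $Q$ contains a point $(k,n)\in[1,\infty)^2$ with at least one integer coordinate. At this point
\[
\sqrt{n(\sigma/k+n/4)}-\tfrac12+\lambda(k+z)/n<\gamma .
\]

The square root is a geometric mean, so it is concave in $(n,1/k)$. Round the non-integer coordinate, if there is one, at random to an adjacent integer. Preserve the mean of $1/k$ when rounding $k$, and the mean of $n$ when rounding $n$. Then the expected value of $\ell$ does not increase.

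A random variable $Y\in[y,2y]$ satisfies $Y+2y^2/Y\le3y$, and hence Kantorovich's inequality $\mathbb E[Y]\,\mathbb E[1/Y]\le9/8$. So the expected value of $(k+z)/n$ grows by a factor of at most $9/8$. Some outcome is therefore a regular whole-sample pattern with $\ell+\frac89\lambda b<\gamma$, as required.

\paragraph{The factor $1-22/M^2$.}
For $M\le14$ this follows from the factor $8/9$. Let $M\ge15$, fix $\lambda$, and use the notation of Appendix~\ref{app:priced}.

Take $M+1$ consecutive runs that follow inner batches. By Lemma~\ref{lem:level}, each contains a letter $\lW$ applied at a variance in $[h-1,h]$. Mark the position just before one such letter in each run. Put $d=\min\{1,g\}$. We claim that there are two marks, with variances $v,v'$ and marginal losses $m,m'$, such that
\begin{equation}\label{eq:pigeon}
|v-v'|\le\frac2{M-1},\qquad|v-v'|\,|m-m'|\le\frac{d}{(M-1)^2}.
\end{equation}

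This is trivial if two marks have the same variance. Otherwise, discard the mark with the largest variance. The other $M$ variances lie in $[h-1,h)\cap(0,g]$, an interval of length at most $d$. Any two of them satisfy $v'<v+1$. By (i), $m-1$ is a supergradient of $U$ at $v+1$, so $m'\ge m-1$. Thus the marginal losses lie in an interval of length $1$, and they are nonincreasing in the variance. Sort the marks by variance. Some adjacent pair has $|v-v'|/d+|m-m'|\le2/(M-1)$, which gives~\eqref{eq:pigeon}.

Let $(v,m)$ be the earlier of the two marks. The word between them starts with $\lW$ and contains between $1$ and $M$ batches. Repeating it gives a pattern $\pi$, say of length $N$ and total cost $K$. Let $L(y)$ be the variance paid by this word when started from $y$, and let $\Psi(y)$ be its final variance. Both functions are increasing and concave, and $\Psi(v)=v'$. Put $q=\Psi'(v)$. The equalities in~\eqref{eq:steps} and the definition of $m$ give
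\[
L(v)+\lambda K-Ng=U(v)-U(v')\le m'(v-v'),\qquad L'(v)=m-qm' .
\]
Since the word starts with $\lW$, we have $\Psi(y)=\Psi_0(y+1)$ with $\Psi_0$ concave and $\Psi_0(0)\ge0$. Hence $q\le v'/(v+1)$, and
\[
1-q\ge\frac{1-|v-v'|}{g+1}>0 .
\]

By concavity, the fixed point $y^*$ of $\Psi$ satisfies $y^*\le v'+q(y^*-v)$. That is, $y^*-v\le(v'-v)/(1-q)$. Using $L(y^*)\le L(v)+L'(v)(y^*-v)$ and $L'(v)\ge0$, we obtain
\[
N\bigl(\ell(\pi)+\lambda b(\pi)-g\bigr)\le m'(v-v')+(m-qm')\frac{v'-v}{1-q}=\frac{(v'-v)(m-m')}{1-q}.
\]
By~\eqref{eq:pigeon} and $d(g+1)\le2g$, the right side is at most $\eta g$, where $\eta=2/((M-1)(M-3))$. Hence $g_M(\lambda)\le(1+\eta)g(\lambda)$. Lemma~\ref{lem:stable} gives $\alpha_M\ge1-8\eta$, which is at least $1-22/M^2$ for $M\ge15$.

\paragraph{The rate is tight.}
Since $\alpha_M$ is nondecreasing, it suffices to treat $M\to\infty$. Set
\[
P=8M,\quad L=4P,\quad\sigma=L(L+1),\quad z=0,\quad B=1+\frac1P,\quad u_0=\sqrt{\sigma/B},\quad c=2u_0-\frac12 .
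\]
Note that $u_0\sim L$.

Consider the pattern that buys one sample in every round, and a second sample once every $P$ rounds. It spends at rate $B$. The map $v\mapsto S_1(v+1)$ has fixed point $L$. So the periodic variances are at most $L$, and they do not fall in one-sample rounds. In the two-sample round they fall by at most $\max_{y\le L}(y-S_1(y))<1$. Thus the numbers $u_t=v_t+\frac12$ lie in an interval of length $1$, and their mean square deviation from their mean $\bar u$ is at most $1/4$.

Let $F(u)=1/(u^2-\frac14)$. Telescoping as in Lemma~\ref{lem:runs}, the mean of $F(u_t)$ is $B/\sigma=u_0^{-2}$. In particular $u_t=u_0+O(1)$, so $F''=(6+o(1))L^{-4}$ on the relevant interval. Taylor's theorem gives
\[
u_0^{-2}\le F(\bar u)+\tfrac18\max F''=\bar u^{-2}+(1+o(1))L^{-4}.
\]
Hence $\bar u\le u_0+(\frac12+o(1))/L$, and $\OPT\ge2u_0-\bar u\ge u_0-(\frac12+o(1))/L$.

Now take any pattern with at most $M$ batches, spending rate $b$ and mean gap $\bar n$. Let $\lambda=u_0/(2B)$. By Lemma~\ref{lem:runs} and Jensen's inequality,
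\[
\ell+\tfrac12+\lambda b\ge\sqrt{\sigma/b+\bar n^2/4}+\lambda b .
\]
The convex function $\sqrt{\sigma/b}+\lambda b$ has its minimum $3u_0/2$ at $b=B$. If $|b-B|\ge1/P$, it exceeds this minimum by at least $(\frac38-o(1))u_0/P^2=(6-o(1))/L$.

Otherwise $1<b<1+2/P$. The number of samples in a period then exceeds the length $N$ by a positive integer, so $N>P/2=4M$ and $\bar n>4$. The term $\bar n^2/4$ now adds at least $(2-o(1))/L$ to the square root.

In both cases $\ell+\frac12+\lambda b\ge3u_0/2+(2-o(1))/L$. By Lemma~\ref{lem:dual}, $V_M\le u_0-(2-o(1))/L$. Therefore $V_M/\OPT\le1-(\frac32-o(1))/L^2$, where $L=32M$.

\paragraph{The bound on $\alpha_1$.}
Let $\sigma=12$, $c=6$, $z=0$ and $B=2/3$. We claim that every regular pattern $(k,n)$, with $b=k/n$, has $c-\ell\le3b$. Equivalently,
\[
\sqrt{12/b+n^2/4}+3b\ge13/2 .
\]
For $b\ge1$ the left side increases in both $b$ and $n$, and equality holds at $b=n=1$. For $b<1$ and $n\le3$, the only patterns are $(1,2)$, $(1,3)$ and $(2,3)$, and each satisfies the inequality. For $b<1$ and $n\ge4$, it follows from $b\bigl((13/2-3b)^2-4\bigr)<11$ on $(0,1)$. Hence $V_1\le3B=2$.

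The pattern $((1,1),(1,2))$ spends at rate $B$. Its post-batch variances are $x_1=\frac5{26}\sqrt{481}-\frac12$ and $x_2=\frac15\sqrt{481}-1$. Its value is $6-(x_1+2x_2+1)/3>2.1698$. So $\alpha_1<0.922$. \qed

\section{Appendix: Proof of Theorem~\ref{thm:cont}}\label{app:cont}

Let $\F$ be the set of pairs in Section~\ref{sec:ext}. Fix $\lambda>0$ and put $\gamma=\min\{c,g_\F(\lambda)\}$. Suppose that a valid policy buys $K$ samples and pays $Z$ in fixed costs during $[0,T]$. The quantity $\sigma/v$ rises by $1$ per sample and decays at rate $\sigma/v^2$. Hence $K\ge\int_0^T\sigma v^{-2}\,dt-\sigma/v(0)$. We claim that
\[
\int_0^T\left(\min\{v,c\}+\frac{\lambda\sigma}{v^2}\right)dt+\lambda Z\ge\gamma T-O(1).
\]

At times when the fixed cost is accruing, this holds pointwise, because the options of the first kind give $v+\lambda\sigma/v^2+\lambda z\ge\gamma$. The remaining time consists of pauses. Each of these is charged $z$, except possibly the first and the last. During a pause $v$ rises at unit rate, so the part with $v<c$ is one period of an option of the second kind, if it is nonempty. Together with the charge $\lambda z$, this part contributes at least $\gamma$ per unit time. The rest of the pause contributes at least $c\ge\gamma$ per unit time. This proves the claim.

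Since $K+Z\le BT$, the policy has value at most $\lambda B+c-\gamma$. By Lemma~\ref{lem:dual}, its value is at most $V_\F$.

By the same lemma, $V_\F$ is approached by mixtures of two options. It is attained by the argument used for Theorem~\ref{thm:frac}, because $\ell\le c$ and a bound on $b$ confine the parameters of an option to a compact set. Run an optimal mixture in blocks of lengths $1,2,3,\dots$, and start each phase with an atom of size $\sigma/x$, which brings the variance below $x$. The changes of phase cost $O(1)$ per block. We pay for them by shortening each phase by $O(1)$, and skip phases that are too short for this. The resulting policy is valid and has value $V_\F$. \qed

\end{document}
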